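\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage[english]{babel}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{remark}[proposition]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\rz}{\bar\rho_\zeta}
\newcommand{\rt}{\bar\rho_\vartheta}

\title[Braking avalanches in second order traffic models]{Braking avalanches in degenerate second order traffic models:\\ gridlock, speed selection and many-particle limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

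\begin{document}

\begin{abstract}
We determine the many-particle limit of the degenerate second order Follow-the-Leader model of Mazzoleni, Radici and Riva under a vanishing random perturbation. At fixed inertia, the perturbation consists of light taps on the brake. Their number may diverge arbitrarily slowly, and their size, summed over all the vehicles, may tend to zero. The limit is not the pressureless Euler-type system predicted by formal computations. It is a first order conservation law, whose speed law is truncated at the density where the inertia degenerates. When this density is the jam density, the whole traffic stops and never restarts, for all initial data and all drifts. The same gridlock occurs in a general class of collision-free models with inertia. The cause is a deterministic avalanche: along any solution, at most places and times, a single tap of size slightly larger than $N^{-1/2}$ is amplified geometrically from one vehicle to the next. For the unperturbed model we prove the conjectured monokinetic structure of the limit, and we show that the speed collapses instantaneously for generic initial data.
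\end{abstract}

\maketitle

\noindent{\footnotesize\textbf{2020 AMS-Subject Classification:} 76A30, 35Q70, 60K35, 35F21, 90B20.}

\tableofcontents

\section{Introduction}

A continuum traffic model should describe what a large number of drivers actually do, and it should keep doing so when their behaviour is slightly perturbed. For first order models, the passage from vehicles to densities is by now well understood. Much less is known when the vehicles have inertia. We refer to \cite{GaravelloPiccoli,Helbing} for general background, and we begin with the works closest to ours.

\subsection{Overview of the literature}

The Lighthill-Whitham-Richards (LWR) model \cite{LighthillWhitham,Richards} was derived from first order Follow-the-Leader systems in \cite{DiFrancescoRosini,HoldenRisebro}. For the Aw-Rascle-Zhang (ARZ) model \cite{AwRascle,Zhang} and its variants we mention \cite{AKMR,DFR} and the recent papers \cite{CGHS,CGM}. The convergence proofs for these second order models use a quantity that each vehicle conserves, so that the particle system reduces to a first order one. No such quantity is available for the optimal velocity model \cite{Bando}. Its first order limit was obtained by Forcadel and Salazar \cite{ForcadelSalazar}, for a relaxation time which is of order $1/N$, where $N$ is the number of vehicles, and short enough to yield a comparison principle. See \cite{Firozaly} for a related result, and a counterexample, for a law with delay.

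Mazzoleni, Radici and Riva \cite{MRR} considered instead a relaxation time of order one. In their model the positions $x_0<\dots<x_N$ satisfy
\begin{equation}\label{eq:model}
\eps\zeta(\rho_i)\ddot x_i+\dot x_i=\vartheta(\rho_i)F(t,x_i),\qquad \rho_i=\frac{1}{N(x_{i+1}-x_i)},
\end{equation}
where we have normalised the friction coefficient to $1$. The function $F$ is a drift. The congestion function $\vartheta$ vanishes from the jam density $\rt$ on, and the alertness function $\zeta$ vanishes from a density $\rz\le\rt$ on. This degeneracy prevents collisions. The formal limit of \eqref{eq:model} is
\begin{equation}\label{eq:euler}
\begin{cases}
\partial_t\rho+\partial_x(\rho u)=0,\\
\eps\zeta(\rho)\big(\partial_t(\rho u)+\partial_x(\rho u^2)\big)+\rho u=\rho\vartheta(\rho)F.
\end{cases}
\end{equation}
It is proved in \cite{MRR} that \eqref{eq:model} has solutions and that, if $\zeta=\vartheta$, the weak limits of four discrete quantities satisfy two linear identities. These would give \eqref{eq:euler} if the four limits were related in the expected way. Such relations are left as conjectures in \cite[Remark 2.13]{MRR}, and the limit for $\zeta\ne\vartheta$ is left open.

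The idea that a disturbance may grow along a platoon is classical. It goes back to the linear stability theory of \cite{HMPR}, and chains of overreactions are the usual explanation of phantom jams \cite{Helbing}. What we need here is a nonlinear statement of this kind, valid along every solution and up to the complete stop.

\subsection{Rare and small perturbations}

We ask which continuum evolution is selected when \eqref{eq:model} is exposed to a vanishing amount of noise. We say that a driver \emph{taps} the brake when the speed of the vehicle is instantaneously lowered by a small amount $\sigma_N$, and we let the taps occur at Poisson times. This is a continuous version of the random slowdown of Nagel and Schreckenberg \cite{NaSch}. The use of a weak noise to identify a hydrodynamic limit is in the spirit of \cite{OVY}.

The noise we need is very weak. For fixed $\eps$, an admissible choice is about $\log N$ taps \emph{in total}, among all the vehicles and during the whole evolution, each of size $N^{-1/3}$. All the other drivers obey \eqref{eq:model} exactly.

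\subsection{Main results}

Our main result, Theorem~\ref{thm:limit}, states that the density converges to the solution of
\begin{equation}\label{eq:lwr}
\partial_t\rho+\partial_x\big(\rho\,\vartheta(\rho\vee\rz)\,F\big)=0.
\end{equation}
This is an LWR equation whose speed is capped at the \emph{critical speed} $v_*=\vartheta(\rz)F$. The parameter $\eps$ has disappeared, and $\zeta$ enters only through its threshold. We assume no bound on the total variation, no lower bound on the density and no concavity of the flux. The result also covers vanishing inertia, for every $\eps_N\ge(\log N)^3/N$.

If $\rz<\rt$, we require the leader to be at least as fast as $v_*$. If moreover $\eps$ is fixed, we take $F$ constant and ask the vehicles with $\rho_i<\rz$ to start at least as fast as $v_*$, as they do for equilibrium data. If $\rz=\rt$, and in particular in the case $\zeta=\vartheta$ studied in \cite{MRR}, there is no such restriction and \eqref{eq:lwr} reads
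\[
\partial_t\rho=0.
\]
Thus \emph{the many-particle limit is a complete gridlock}, however low the density and however strong the drift. This recalls the ``freezing by heating'' seen in simulations of pedestrian counterflows \cite{HFV}, although here the noise vanishes. The conclusion does not depend on the precise form of \eqref{eq:model}: Theorem~\ref{thm:cap} proves it for all the models satisfying two differential inequalities.

The proof has three ingredients. First, bounded acceleration and absence of overtaking force most neighbouring vehicles to have speeds differing by about $N^{-1/2}$ at most. Second, in such a platoon a tap larger than this scale makes the next driver brake too much, by a fixed proportion, so that the loss of speed grows geometrically until $v_*$ is reached (Theorem~\ref{thm:onetap}). Third, a slow vehicle holds back a macroscopic number of followers for a macroscopic time, so that few avalanches are enough.

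We also obtain two results without taps. For slightly randomised initial data, the speed drops to at most $v_*$ at time $0^+$ (Theorem~\ref{thm:generic}). For $\zeta=\vartheta$ and arbitrary data, the first and second moments converge to $\rho u$ and $\rho u^2$, as conjectured in \cite{MRR} (Proposition~\ref{prop:mono}).

\subsection{Comparison with the ARZ model}

System \eqref{eq:euler} was proposed as an alternative to the ARZ model, which in turn answered the criticism of \cite{Daganzo} to earlier second order models. In the microscopic ARZ model with pressure $P$, the acceleration contains the term
\[
N\rho_i^2P'(\rho_i)(\dot x_{i+1}-\dot x_i).
\]
Because of the factor $N$, it damps the relative velocity on the same time scale on which the gap changes. In \eqref{eq:model}, on the contrary, the strong braking is triggered by the smallness of the gap. It is therefore still active when the two speeds have become equal, and the follower ends up slower than the vehicle ahead. Theorem~\ref{thm:cap} shows that a bounded dependence on the relative velocity does not cure this defect.

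\smallskip

\textbf{Plan of the paper.} Section~\ref{sec:setting} contains the assumptions and the statements. Section~\ref{sec:toy} illustrates them on a uniform platoon. In Section~\ref{sec:tools} we construct the solutions and prove the basic estimates. Avalanches are studied in Section~\ref{sec:avalanche}, the limit is identified in Section~\ref{sec:limit}, and Section~\ref{sec:unperturbed} deals with the system without taps.

\smallskip

\textbf{Notations.} We write $a\vee b$ and $a\wedge b$ for the maximum and the minimum, $a_+=a\vee0$, and $v(t^-)$ for a left limit. A \emph{pair} is an element $(i,t)$ of $\{0,\dots,N-1\}\times[0,T]$, and $\mm$ is the measure on pairs given by $\int\phi\,d\mm=\frac1N\sum_{i<N}\int_0^T\phi_i(t)\,dt$. The dependence on $N$ is often omitted. The positive constants $c,C$ never depend on $N$, on the vehicle or on the realisation of the randomness.

\section{Setting and main results}\label{sec:setting}

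\subsection{The microscopic model with taps}

We fix $T>0$ and set $d_i=x_{i+1}-x_i$ and $v_i=\dot x_i$. The trajectory $x_N$ of the leader is prescribed, and so are the initial data $(x_i^0,v_i^0)$ for $i<N$. A vehicle is \emph{saturated} when $\rho_i\ge\rz$. Throughout the paper we assume the following.
\begin{itemize}
\item[(A1)] The functions $\zeta,\vartheta\colon[0,\infty)\to[0,\infty)$ are Lipschitz and nonincreasing. They vanish exactly on $[\rz,\infty)$ and on $[\rt,\infty)$ respectively, with $0<\rz\le\rt$. Moreover $\zeta(r)\ge c(\rz-r)^\alpha$ on $[0,\rz]$, for some $\alpha\ge1$.
\item[(A2)] The drift $F\colon[0,T]\times\R\to[0,\infty)$ is bounded and Lipschitz.
\item[(A3)] The initial positions are ordered, $\rho_i(0)\le\rt$, and $x_N\in C^1([0,T])$. There are constants $S$ and $\bar v\ge\vartheta(0)\sup F$ such that $-S\le x_0^0\le x_N(T)\le S$, and $v_i^0$ and $\dot x_N$ take values in $[0,\bar v]$.
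\item[(A4)] The inertia $\eps=\eps_N$ satisfies $0<\eps_N\le\bar\eps$ and $\kappa=\kappa_N:=N\eps_N\to\infty$.
\end{itemize}

\begin{definition}\label{def:sol}
Let $\sigma>0$ and let $\Pi\subset\{0,\dots,N-1\}\times(0,T)$ be a finite set of pairs, called \emph{taps}. A \emph{solution} consists of Lipschitz functions $x_0<\dots<x_N$ on $[0,T]$ such that, for $i<N$:
\begin{enumerate}
\item $x_i(0)=x_i^0$, $\rho_i\le\rt$, and $v_i(0)=v_i^0$ if $\rho_i(0)<\rz$;
\item $v_i$ takes values in $[0,\bar v]$ and is continuous, except at the times $t$ with $(i,t)\in\Pi$ and $\rho_i(t)<\rz$, where it is right-continuous and $v_i(t)=(v_i(t^-)-\sigma)_+$;
\item where $\rho_i<\rz$ and away from its taps, $x_i$ is $C^2$ and solves \eqref{eq:model};
\item where $\rho_i\ge\rz$, one has $v_i=\vartheta(\rho_i)F(t,x_i)$.
\end{enumerate}
\end{definition}

By \emph{random taps} we mean that the tap times of the $N$ drivers are independent Poisson processes of rate $\nu=\nu_N$. In this case solutions are always required to be adapted to the completed filtration of the taps, that is, not to anticipate them. Our conditions on the size and on the rate of the taps are
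\begin{gather}
\sigma_N\ge\kappa_N^{-a}\quad\text{for some }a\in(0,1/2),\qquad\sigma_N\log N\to0,\label{eq:size}\\
\eps_N\nu_N\le1,\qquad N\eps_N^2\nu_N\to\infty.\label{eq:rate}
\end{gather}
For fixed $\eps$, the last condition only says that the expected total number of taps diverges. If $\eps_N\ge(\log N)^3/N$, one may take $\sigma_N=\kappa_N^{-2/5}$ and $\eps_N\nu_N=\kappa_N^{-1/2}$.

Most of our arguments use only the following property.

\begin{definition}\label{def:inertial}
Let $v_*\colon[0,T]\times\R\to[0,\infty)$ be Lipschitz. Consider a family, indexed by $N$, of Lipschitz trajectories $x_0<\dots<x_N$ in $[-S,S]$ and set
\[
w_i(t):=v_i(t)-v_*(t,x_i(t)).
\]
Assume that the $v_i$ take values in $[0,\bar v]$, are right-continuous, and are continuous apart from downward jumps at their taps, of size $\sigma$ whenever $w_i(t^-)>\sigma$. We call the family \emph{inertial above $v_*$} if there exist $s_*\ge0$, $\alpha\ge1$ and a continuous nonincreasing $g\colon(0,\infty)\to[1,\infty)$ with
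\begin{equation}\label{eq:g}
h^{-1}\le g(h)\le C(1+h^{-\alpha}),
\end{equation}
such that the following holds. For every $\delta>0$ there is a constant $L\ge1$ such that, whenever $i<N$ and $w_i>\delta$, the \emph{gap} $h_i:=Nd_i-s_*$ is positive and, away from its taps, $v_i$ is $C^1$ with
\begin{equation}\label{eq:inertial}
-Lg(h_i)\le\eps\dot v_i\le L-\frac{g(h_i)}{L}.
\end{equation}
\end{definition}

\begin{proposition}\label{prop:exist}
Solutions exist for every finite set of taps, and adapted solutions exist for random taps. Every family of solutions is inertial above
\begin{equation}\label{eq:vstar}
v_*:=\vartheta(\rz)F,
\end{equation}
with $s_*$, $g$ and $L$ independent of the solutions.
\end{proposition}

Uniqueness of solutions is not needed, since our results hold for all of them. When we speak of solutions, $v_*$ is always given by \eqref{eq:vstar}.

\begin{remark}\label{rmk:class}
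Definition~\ref{def:inertial} also covers, with $v_*=0$, the ordered solutions of force-based models such as
\[
\eps\ddot x_i=V_i-\dot x_i-k_i\,\dot x_i\,(Nd_i)^{-\alpha},\qquad\alpha\ge1.
\]
The coefficients $V_i$ and $k_i$ may change from driver to driver, and may depend continuously on time, positions and relative velocities, as long as they remain in a fixed compact subset of $(0,\infty)$.
\end{remark}

\subsection{Avalanches and speed selection}

Our first result is deterministic. It says that every solution is unstable, at most pairs, under one single tap.

\begin{theorem}\label{thm:onetap}
Assume \eqref{eq:size}, fix $\delta>0$, and for each $N$ let $x$ be a solution without taps. There are times $\tau_N=o(\eps_N)$ and sets of pairs $\mathcal C_N$, whose complements have $\mm$-measure tending to zero, with the following property. Let $(i,t_0)\in\mathcal C_N$, and consider any solution which coincides with $x$ before $t_0$ and has the only tap $(i,t_0)$. Then this solution satisfies
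\[
v_k(t)\le v_*(t,x_k(t))+2\delta
\]
for some $k$ with $i-\lceil\log^2\kappa_N\rceil\le k\le i$ and some $t\in[t_0,t_0+\tau_N]$.
\end{theorem}

With random taps, the speeds above $v_*$ disappear altogether.

\begin{theorem}\label{thm:cap}
Let the taps be random and satisfy \eqref{eq:size} and \eqref{eq:rate}. Then every adapted family which is inertial above $v_*$ satisfies
\[
\lim_{N\to\infty}\E\bigg[\frac1N\sum_{i=0}^{N-1}\int_0^T\big(v_i(t)-v_*(t,x_i(t))\big)_+\,dt\bigg]=0.
\]
\end{theorem}

In particular, for \eqref{eq:model} with $\rz=\rt$ and for the models of Remark~\ref{rmk:class}, the average distance travelled during $[0,T]$ tends to zero.

\subsection{Many-particle limit}

As in \cite{DiFrancescoRosini,MRR}, let $\rho^N(t,\cdot)$ be equal to $\rho_i(t)$ on $[x_i(t),x_{i+1}(t))$ and to zero outside $[x_0(t),x_N(t))$. We set
\[
M^N(t,x):=\int_{-\infty}^x\rho^N(t,y)\,dy,\qquad f(r):=r\,\vartheta(r\vee\rz)\quad\text{for }r\in\R.
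\]

\begin{theorem}\label{thm:limit}
Consider solutions with random taps satisfying \eqref{eq:size} and \eqref{eq:rate}. Suppose that $\rho^N(0)\overset{*}{\rightharpoonup}\rho^0$ in $L^\infty(\R)$, that $\dot x_N\ge v_*(t,x_N)$, and that one of the following conditions holds:
\begin{itemize}
\item[(i)] $v_*$ is constant, and $v_i^0\ge v_*$ for all the initially unsaturated vehicles;
\item[(ii)] $\eps_N\to0$.
\end{itemize}
Then $\sup_{[0,T]\times\R}|M^N-M|\to0$ in probability, where $M$ is the unique bounded Lipschitz viscosity solution of
\begin{equation}\label{eq:HJ}
\partial_tM+F(t,x)f(\partial_xM)=0,\qquad M(0,x)=\int_{-\infty}^x\rho^0(y)\,dy.
\end{equation}
If $\rz=\rt$, then condition {\rm(i)} and the condition on the leader are automatic, and $\partial_xM(t,\cdot)=\rho^0$ for all $t\in[0,T]$.
\end{theorem}

\begin{remark}
Hence $\rho^N(t)$ converges weakly, uniformly in time, to $\rho=\partial_xM$, which is a weak solution of \eqref{eq:lwr}. For constant $F$, it is the Kru\v zkov entropy solution \cite{KarlsenRisebro}. Condition (i) holds if $F$ is constant and the initial speeds are the equilibrium ones, $v_i^0=\vartheta(\rho_i(0))F$.
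\end{remark}

\subsection{The system without taps}

Here $\eps$ is fixed and $\Pi=\emptyset$, so that the dynamics is exactly the one of \cite{MRR}.

\begin{theorem}\label{thm:generic}
Let the leader be deterministic. Let the data $(x_i^0,v_i^0)$, $i<N$, be independent random vectors which satisfy {\rm(A3)} and have probability densities bounded by $D_N=o(N^{3/2})$. Let each $x_i$ be chosen as a measurable function of its own data and of $x_{i+1}$. Then
\begin{equation}\label{eq:collapse}
\lim_{t\to0^+}\limsup_{N\to\infty}\E\bigg[\frac1N\sum_{i=0}^{N-1}\big(v_i(t)-v_*(t,x_i(t))\big)_+\bigg]=0.
\end{equation}
If $\zeta=\vartheta$, then $\E\big[\frac1N\sum_{i<N}(v_i(t)-t\sup F/\eps)_+\big]\to0$ for every $t\in(0,T]$.
\end{theorem}

For instance, take any data with $\rho_i(0)\le c<\rt$, and add independent uniform errors in $[0,N^{-9/8}]$ to the positions and in $[0,N^{-1/4}]$ to the speeds. The macroscopic initial data do not change. Nevertheless, when $\zeta=\vartheta$ the whole initial momentum is lost at time $0^+$. So the limit is not a solution of \eqref{eq:euler} attaining a nonzero initial momentum, even if the macroscopic data are smooth.

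Finally, on $[x_i(t),x_{i+1}(t))$ let $u^N:=v_i$, and let $\tilde u^N$ be the affine interpolation between $v_i$ and $v_{i+1}$. Both functions are zero outside $[x_0(t),x_N(t))$. The discrete moments of \cite{MRR} are $e_1^N=\rho^Nu^N$ and $e_2^N=\rho^Nu^N\tilde u^N$.

\begin{proposition}\label{prop:mono}
Let $\zeta=\vartheta$, and suppose that $\rho^N\overset{*}{\rightharpoonup}\rho$ and $u^N\overset{*}{\rightharpoonup}u$ in $L^\infty((0,T)\times\R)$ along a subsequence. Then, along it, $u^N\to u$ almost everywhere in $\{\rho>0\}$ and $e_k^N\overset{*}{\rightharpoonup}\rho u^k$ for $k=1,2$.
\end{proposition}

\begin{remark}
Two questions are not settled here. We do not know whether, without taps and for generic data, the speed remains below $v_*$ after the initial collapse. Moreover, if $\eps$ is fixed, $\rz<\rt$ and condition (i) fails, we prove the bound of Theorem~\ref{thm:cap} but we do not identify the limit.
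\end{remark}

\section{A toy example: the uniform platoon}\label{sec:toy}

Let $F\equiv1$, $\eps=1$ and $\zeta(r)=\vartheta(r)=(1-r)_+$. The functions $x_i(t)=2i/N+t/2$ solve \eqref{eq:model}, and in the limit they describe a block of density $1/2$ moving at speed $1/2$. Since $v_*=0$, this shows that the taps cannot be removed from Theorem~\ref{thm:limit}, nor the randomness from Theorem~\ref{thm:generic}. With $\log N$ random taps of size $N^{-1/3}$, the limit is the same block at rest, and the leader drives away followed by only $o(N)$ vehicles.

The following heuristic computation, which is not used in the proofs, explains why. In terms of the gap $h=Nd_i-1$, the equation reads $\dot v=1-v-v/h$. During a short and violent braking only the last term matters. If the vehicle ahead has constant speed $U$, we are left with
\[
\dot v=-\frac vh,\qquad\dot h=N(U-v),
\]
which conserves $N(v-U\log v)-\log h$. A driver who approaches at speed $U+\sigma$ thus recovers the initial gap at speed $U-\sigma+O(\sigma^2)$. A loss of speed $\sigma$ has produced a loss $2\sigma$, which in turn produces a loss $4\sigma$, and so on. The neglected terms act for a time of order $1/(N\sigma)$, so they are irrelevant when $\sigma\gg N^{-1/2}$.

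\section{Preliminary tools}\label{sec:tools}

\subsection{Existence and structure of solutions}

\begin{proof}[Proof of Proposition~\ref{prop:exist}]
We split the proof into three steps.

\textit{\textbf{Step 1. No taps.}}
By \cite[Theorem 2.4]{MRR} there are ordered Lipschitz trajectories with $0\le\dot x_i\le\bar v$ almost everywhere, which satisfy (1) and (3) of Definition~\ref{def:sol}. Moreover, setting $Z=\{t:\rho_i(t)=\rz\}$, the function $x_i$ is $C^1$ and satisfies (4) on $\{\rho_i>\rz\}$ and in the interior of $Z$. We show, by induction from the leader, that $x_i\in C^1([0,T])$ and that (4) holds everywhere. So let $x_{i+1}$ be $C^1$.

The functions $\beta=\eps\zeta(\rho_i)$ and $V=\vartheta(\rho_i)F(\cdot,x_i)$ are Lipschitz. Set $v=\dot x_i$ on $\{\beta>0\}$ and $v=V$ elsewhere. If $[s,t]\subset\{\beta>0\}$, the equation $\beta\dot v+v=V$ shows that $v(t)$ is an average of $v(s)$, with weight $\exp(-\int_s^t1/\beta)$, and of the values of $V$ on $[s,t]$.

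Let $\beta(\bar t)=0$ and let $t\to\bar t$ with $\beta(t)>0$. We can choose $s\to\bar t$ in such a way that this weight tends to zero. Indeed, if $\beta$ has zeros in $[t-|t-\bar t|^{1/2},t]$ we take $s$ just after the last one, and otherwise we take $s=t-|t-\bar t|^{1/2}$. In both cases we use that $\beta$ is at most a constant times the distance from its zeros. Hence $v(t)\to V(\bar t)$, and $v$ is continuous.

We know that $\dot x_i=v$ outside $\partial Z$. Apart from countably many exceptions, a point $\bar t\in\partial Z$ is the limit of shrinking components of $[0,T]\setminus Z$ with both endpoints in $Z$. By Rolle's Theorem applied to $d_i$, each of them contains a point where $v=\dot x_{i+1}$, whence $v(\bar t)=\dot x_{i+1}(\bar t)$. Since $\dot d_i=0$ almost everywhere in $Z$, we get $\dot x_i=v$ almost everywhere in $[0,T]$, as required.

\textit{\textbf{Step 2. Taps.}}
We follow a solution given by Step 1 up to the first tap, apply the jump, restart from the new state, and so on. The set of couples formed by a starting time and state and by a corresponding $C^1$ solution is Borel. By the Jankov-von Neumann Theorem \cite[Theorem 18.1]{Kechris}, the solution can be chosen as a universally measurable function of the starting time and state. With this choice the construction is adapted.

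\textit{\textbf{Step 3. Solutions are inertial.}}
Let $s_*=1/\rz$ and $g(h)=K/\zeta\big(\frac1{s_*+h}\big)$. By (A1), for a large constant $K$ we have $g\ge1$ and \eqref{eq:g}. A saturated vehicle has $w_i\le0$, by (4) and the monotonicity of $\vartheta$. Thus, if $w_i>\delta$, then $h_i>0$ and
\[
\eps\dot v_i=\frac{g(h_i)}K\big(\vartheta(\rho_i)F-v_i\big),\qquad\vartheta(\rho_i)F-v_i=\big(\vartheta(\rho_i)-\vartheta(\rz)\big)F-w_i.
\]
The last quantity lies in $[-\bar v,\bar v]$, and it is at most $-\delta/2$ if $h_i$ is smaller than a suitable $h_\delta>0$. For $h_i\ge h_\delta$ we have $g(h_i)\le g(h_\delta)$. Hence \eqref{eq:inertial} holds for large $L$. The condition on the jumps follows from (2).
\end{proof}

\subsection{Neighbouring vehicles have close speeds}

From now on we consider an inertial family and we fix $\delta>0$. Constants may depend on $\delta$. We set
\[
\Lambda:=\|\partial_tv_*\|_\infty+(1+\bar v)\|\partial_xv_*\|_\infty,\qquad z_i:=(w_i-\delta)_+.
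\]
The map $t\mapsto v_*(t,x_i(t))$ is $\Lambda$-Lipschitz, and
\begin{equation}\label{eq:vw}
|(v_k-v_i)-(w_k-w_i)|\le\Lambda|x_k-x_i|.
\end{equation}
After increasing $L$ by $\bar\eps\Lambda$, we may assume that the upper bound in \eqref{eq:inertial} also holds for $\eps\dot w_i$, almost everywhere in $\{w_i>\delta\}$.

\begin{lemma}\label{le:variation}
For $i<N$ the function $t\mapsto z_i(t)-Lt/\eps$ is nonincreasing, and
\[
\eps\operatorname{Var}(z_i;[0,T])+\int_{\{z_i>0\}}g(h_i)\,dt\le C.
\]
\end{lemma}

\begin{proof}
The function $z_i$ is continuous apart from downward jumps. Where it is positive it is locally Lipschitz between taps, and $\dot z_i-L/\eps\le-g(h_i)/(L\eps)$. This gives the monotonicity. The total decrease of $z_i-Lt/\eps$ is at most $\bar v+LT/\eps$, and both bounds follow since $\eps\le\bar\eps$.
\end{proof}

Given $A\ge1$, set $\omega:=A/\sqrt\kappa$. We say that a pair $(i,t)$ with $t>0$ is \emph{$A$-regular} if $i\le N-2$ and the left limits at $t$ satisfy
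\begin{equation}\label{eq:regular}
h_i\le A,\qquad h_i\ge1/A\ \text{ if }z_i>0,\qquad|z_{i+1}-z_i|\le\omega.
\end{equation}

\begin{lemma}\label{le:regular}
For $N$ large and for all $A\ge1$, the pairs which are not $A$-regular have $\mm$-measure at most $C(A^{-1}+\kappa^{-1/2})$, with $C$ independent of $A$. At an $A$-regular pair with $z_i(t^-),z_{i+1}(t^-)>0$ one has $|v_{i+1}(t^-)-v_i(t^-)|\le2\omega$.
\end{lemma}

\begin{proof}
Since $h_i\le Nd_i$ and $\sum_id_i\le2S$, the first condition in \eqref{eq:regular} fails on a set of measure at most $2ST/A$. The second one fails on a set of measure at most $C/A$, by Lemma~\ref{le:variation} and \eqref{eq:g}.

Let $\ell:=4(1+s_*)\eps/\sqrt\kappa$, and let $N$ be so large that $\Lambda\ell\le1$. If $h_i(t)\le A$, then
\begin{equation}\label{eq:dsmall}
d_i(t)\le\frac{(1+s_*)A}{N}=\frac{\omega\ell}4,\qquad\Lambda d_i(t)\le\frac\omega4.
\end{equation}
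Together with \eqref{eq:vw}, this proves the last assertion.

Now let $i\le N-2$, and let $t\in(\ell,T-\ell)$ be a time without taps at which $h_i\le A$ and $|z_{i+1}-z_i|>\omega$. We claim that the variation of $z_{i+1}-z_i$ on $[t-\ell,t+\ell]$ exceeds $\omega/2$. Suppose not, and assume first that $z_i(t)>z_{i+1}(t)$. Then on the whole interval $z_i-z_{i+1}>\omega/2$, so that $z_i>0$ and $w_i-w_{i+1}\ge z_i-z_{i+1}$. By \eqref{eq:vw} we get $\dot d_i\le-\omega/2+\Lambda d_i$. By \eqref{eq:dsmall}, from time $t$ on the distance decreases at a rate of at least $\omega/4$, and $d_i(t+\ell)\le0$. This is impossible. If $z_i(t)<z_{i+1}(t)$, the same argument applies backward in time.

By the claim, Fubini's Theorem and Lemma~\ref{le:variation}, for each $i$ these times have measure at most
\[
\frac2\omega\cdot2\ell\cdot\frac C\eps\le\frac{C}{A}.
\]
The pairs with $i=N-1$ or $t\notin(\ell,T-\ell)$ have measure at most $T/N+2\ell\le C\kappa^{-1/2}$.
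\end{proof}

\subsection{The rebound of a single vehicle}

The next lemma is the rigorous form of the computation in Section~\ref{sec:toy}. It bounds the time during which a follower can avoid overshooting. Since only an inequality is required on $h'$, the vehicle ahead may keep braking in an arbitrary way.

\begin{lemma}\label{le:rebound}
Let $b,W>0$ and $L\ge1$, and let $G\colon(0,\infty)\to(0,\infty)$ be continuous and nonincreasing. Let $h>0$ and $y$ be Lipschitz functions on $[0,\bar r]$ such that $h(0)=b$, $y(0)\le-W/2$ and
\[
h'\le y,\qquad\frac{G(h)}{2L^2}\le y'\le G(h),\qquad y\le\frac W{4L}.
\]
Then $\bar r\le20Lb/W$.
\end{lemma}

\begin{proof}
The function $y$ is increasing. Since $h$ remains positive, the initial interval where $y\le-W/(4L)$ has length at most $4Lb/W$.

Let $\Phi(r):=\int_{h(r)}^bG(s)\,ds$. Then $\Phi(0)=0$ and $\Phi'\ge-G(h)y$. Hence $\Phi'\ge-yy'$ while $y\le0$, and $\Phi'\ge-2L^2yy'$ while $y\ge0$. Integrating, we find in both cases
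\[
\Phi\ge\frac{W^2}8-L^2y^2.
\]
On the remaining interval, where $|y|\le W/(4L)$, we thus have $\Phi\ge W^2/16$. There $h<b$, and the monotonicity of $G$ gives $bG(h)\ge\Phi$. Therefore $y'\ge W^2/(32L^2b)$, and this interval has length at most $16Lb/W$.
\end{proof}

\section{Braking avalanches}\label{sec:avalanche}

In this section we assume \eqref{eq:size} and we prove Theorems~\ref{thm:onetap} and~\ref{thm:cap}. We set
\[
J:=\lceil\log^2\kappa\rceil,\qquad A:=\log^3\kappa,\qquad R:=25LA,\qquad\tau:=\frac R{N\sigma}.
\]
By \eqref{eq:size},
\begin{equation}\label{eq:tau}
\frac{J\tau}\eps=\frac{JR}{\kappa\sigma}\to0.
\end{equation}
A pair $(i,t)$ is \emph{calm} if $i\ge J$, $t\le T-\tau$, and $(k,t)$ is $A$-regular for $i-J\le k<i$. This depends only on the state at $t^-$. By Lemma~\ref{le:regular},
\begin{equation}\label{eq:calm}
\mm(\text{pairs which are not calm})\le CJ\big(A^{-1}+\kappa^{-1/2}\big)+\frac{JT}N+\tau\to0.
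\end{equation}
A tap $(i,t)$ is \emph{isolated} if there are no taps in $\{i-J,\dots,i-1\}\times[t,t+\tau]$.

\begin{proposition}\label{prop:avalanche}
For $N$ large, if $(i,t_0)$ is a calm and isolated tap, then $w_k(t)\le2\delta$ for some $k\in\{i-J,\dots,i\}$ and some $t\in[t_0,t_0+\tau]$.
\end{proposition}

\begin{proof}
Suppose that $w_k>2\delta$ on $[t_0,t_0+\tau]$ for all these $k$. Then \eqref{eq:inertial} holds for all of them and, as $\sigma<2\delta$ for large $N$, the tap lowers $v_i$ by $\sigma$. Moreover $z_k(t_0^-)>0$. Thus \eqref{eq:regular} and Lemma~\ref{le:regular} give, for $i-J\le k<i$,
\begin{equation}\label{eq:start}
1/A\le h_k(t_0)\le A,\qquad|v_{k+1}(t_0^-)-v_k(t_0^-)|\le2\omega.
\end{equation}

\textit{\textbf{Step 1. Rescaling.}}
For $r\in[0,R]$ and $t=t_0+r/(N\sigma)$ we define
\[
u_j(r):=\frac1\sigma\Big(v_i(t_0^-)-v_{i-j}(t)+\frac L\eps(t-t_0)\Big),\qquad H_j(r):=h_{i-j}(t).
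\]
So $u_j$ measures the loss of speed of the $j$-th follower in units of $\sigma$. Let $\mu:=1/(\kappa\sigma^2)$ and $G:=2L\mu g$. For $1\le j\le J$ the function $u_j$ has no jumps, and $u_j'=\mu(L-\eps\dot v_{i-j})$. By \eqref{eq:inertial} and $g\ge1$,
\begin{equation}\label{eq:chain}
H_j>0,\qquad H_j'=u_j-u_{j-1},\qquad\frac{G(H_j)}{2L^2}\le u_j'\le G(H_j).
\end{equation}
The function $u_0$ is nondecreasing and $u_0(0)=1$. For $j\ge1$, \eqref{eq:start} gives $|u_j(0)|\le2J\omega/\sigma=2JA\sqrt\mu$.

We now set
\[
b:=\frac1{80LA},\qquad\eta:=2JA\sqrt\mu+RG(b),\qquad q:=1+\frac1{4L}.
\]
We have $\mu\le\kappa^{2a-1}$, while $J$, $A$, $R$ and $g(b)$ are bounded by powers of $\log\kappa$. Hence, for $N$ large,
\begin{equation}\label{eq:eta}
\eta R\le\frac1{8A},\qquad\text{and in particular}\qquad\eta\le\frac12.
\end{equation}
For $j\ge1$ let $r_j$ be the first time at which $H_j=b$, and for $j\ge0$ let $\hat r_j$ be the first time at which $u_j\ge q^j$. These times are $+\infty$ if they do not exist. Since $H_j(0)>b$, for $j\ge1$ we have
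\begin{equation}\label{eq:quiet}
u_j\ge-\eta\ \text{ on }[0,R],\qquad u_j\le\eta\ \text{ on }[0,r_j\wedge R].
\end{equation}
The first inequality also holds for $j=0$.

\textit{\textbf{Step 2. The vehicles rebound one after the other.}}
We prove by induction on $j=0,\dots,J$ that
\begin{equation}\label{eq:induction}
\hat r_j\le5A\sum_{k=0}^{j-1}q^{-k},\qquad\text{and}\qquad\hat r_j<r_{j+1}\ \text{ if }j<J.
\end{equation}
The first bound is strictly smaller than $5A(4L+1)\le R$, so all the times found below lie in $[0,R)$. The case $j=0$ holds because $\hat r_0=0$.

Assume \eqref{eq:induction} for $j-1$, and let $W:=q^{j-1}\ge1$. On $[0,\hat r_{j-1}]$ we have $H_j'\le2\eta$ by \eqref{eq:quiet}, so $H_j(\hat r_{j-1})\le2A$. After $\hat r_{j-1}$ we have $u_{j-1}\ge W$, so $H_j'\le\eta-W\le-W/2$ up to time $r_j\wedge R$. Therefore
\[
r_j\le\hat r_{j-1}+4A/W.
\]
By \eqref{eq:chain} and \eqref{eq:quiet}, Lemma~\ref{le:rebound} applies on $[r_j,\hat r_j\wedge R]$ with $h=H_j$ and $y=u_j-W$. It yields
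\[
\hat r_j\le r_j+20Lb/W\le\hat r_{j-1}+5A/W,
\]
which is the first part of \eqref{eq:induction}.

For the second part, we use that $u_{j+1}\ge-\eta$, that $u_j\le\eta$ on $[0,r_j]$, and that $u_j\le2W$ on $[r_j,\hat r_j]$. For $r\le\hat r_j$ we deduce from \eqref{eq:eta} that
\[
H_{j+1}(r)\ge\frac1A-2\eta R-2W\cdot\frac{20Lb}W\ge\frac1A-\frac1{4A}-\frac1{2A}>b.
\]
Thus $\hat r_j<r_{j+1}$.

\textit{\textbf{Step 3. Conclusion.}}
By Step 2, $u_J$ reaches the value $q^J$. Its definition then gives $\sigma q^J\le\bar v+L\tau/\eps\le C$. This is false for large $N$, since $\sigma q^J\ge\kappa^{-a}q^{\log^2\kappa}\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:onetap}]
For large $N$, let $\mathcal C_N$ be the set of calm pairs of $x$. Such a pair $(i,t_0)$ is also calm for every solution which coincides with $x$ before $t_0$, and a single tap is isolated. The result follows from Proposition~\ref{prop:avalanche}, \eqref{eq:tau} and \eqref{eq:calm}.
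\end{proof}

We next show that a slow vehicle slows down many followers. We choose $\Delta=\Delta_N$ such that $T/\Delta$ is an integer and
\begin{equation}\label{eq:Delta}
c\,\eps\le\Delta\le\frac{\delta\eps}{3L}\wedge\frac1{1+\Lambda}.
\end{equation}

\begin{lemma}\label{le:block}
Let $i<k<N$, and let $t_1,t_2\in[0,T]$ satisfy $\Delta/2\le t_2-t_1\le3\Delta$. If $w_k(t_1)\le2\delta$ and $x_k(t_1)-x_i(t_1)\le\delta\Delta/2$, then $w_i(t_2)\le6\delta$.
\end{lemma}

\begin{proof}
By Lemma~\ref{le:variation}, $z_k$ and $z_i$ increase by at most $\delta$ on any subinterval of $[t_1,t_2]$. Hence $w_k\le3\delta$ on $[t_1,t_2]$ and, if $w_i(t_2)>6\delta$, then $w_i>5\delta$ there. By \eqref{eq:vw}, the distance $D=x_k-x_i$ satisfies $\dot D\le-2\delta+\Lambda D$, with $\Lambda D(t_1)\le\delta$. So $D$ decreases at a rate of at least $\delta$, and $D(t_1+\Delta/2)\le0$. This contradicts the ordering.
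\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cap}]
Fix $\beta\in(0,1)$ and set $n:=\lceil\beta\Delta N\rceil$. In this proof the constants do not depend on $\beta$. Since $\Delta N\ge c\kappa$, for large $N$ we have $J\le n\le2\beta\Delta N$. We call \emph{cells} the sets
\[
Q_{m,l}:=\{mn,\dots,(m+1)n-1\}\times[l\Delta,(l+1)\Delta),
\]
where $m,l\ge0$ are integers with $(m+1)n\le N$ and $(l+1)\Delta\le T$. A pair $(i,t)$ is \emph{packed} if $i\ge3n$ and $x_i(t)-x_{i-3n}(t)\le\delta\Delta/4$. A tap is \emph{effective} if it is calm, isolated and packed.

\textit{\textbf{Step 1. An effective tap in $Q_{m+2,l-2}$ implies $w\le6\delta$ on $Q_{m,l}$.}}
Let $(i_0,t_0)$ be such a tap, and let $(k,t_1)$ be given by Proposition~\ref{prop:avalanche}. If $(i,t_2)\in Q_{m,l}$, then $i_0-3n\le i<k\le i_0$. Consequently
\[
x_k(t_1)-x_i(t_1)\le\frac{\delta\Delta}4+\bar v\tau,\qquad\Delta-\tau\le t_2-t_1\le3\Delta.
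\]
Since $\tau=o(\Delta)$ by \eqref{eq:tau}, Lemma~\ref{le:block} applies for large $N$.

\textit{\textbf{Step 2. Most taps are effective.}}
At each time, $\sum_{i\ge3n}(x_i-x_{i-3n})\le6nS$. So the pairs which are not packed have measure at most
\[
\frac TN\Big(3n+\frac{24nS}{\delta\Delta}\Big)\le C\beta.
\]
Let $\mathcal B$ be the random set of pairs which are not calm or not packed. Whether $(i,t)$ belongs to $\mathcal B$ is a Borel function of $t$ and of the state at $t^-$, so $\mathcal B$ is predictable. The compensation formula for Poisson processes \cite[Chapter II]{Bremaud} and \eqref{eq:calm} give
\[
\E\,\#(\Pi\cap\mathcal B)=N\nu\,\E\,\mm(\mathcal B)\le N\nu\,\big(C\beta+o(1)\big).
\]
By independence of the drivers, the expected number of taps which are not isolated is at most $N\nu T\cdot\nu J\tau$. Moreover $\nu J\tau\to0$, by \eqref{eq:rate} and \eqref{eq:tau}. Thus the number $Y'$ of taps which are not effective satisfies
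\begin{equation}\label{eq:ineffective}
\E\,Y'\le N\nu\,\big(C\beta+o(1)\big).
\end{equation}

\textit{\textbf{Step 3. Most cells contain an effective tap.}}
The number $Y_Q$ of taps in a cell $Q$ is a Poisson variable with mean
\[
K:=\nu n\Delta\ge c\beta N\eps^2\nu\to\infty.
\]
Let $Y'_Q$ be the number of those which are not effective. If $Q$ contains no effective tap, then $Y_Q<K/2$ or $Y'_Q\ge K/2$. By the inequalities of Chebyshev and Markov, this has probability at most $4/K+2\E Y'_Q/K$. Since $\mm(Q)=K/(N\nu)$, the expected total measure of such cells is at most
\[
\frac{4T}K+\frac{2\,\E\,Y'}{N\nu}\le C\beta+o(1),
\]
by \eqref{eq:ineffective}.

\textit{\textbf{Step 4. Conclusion.}}
Every pair with $2\Delta\le t<T$ and $i<N-3n$ lies in a cell $Q_{m,l}$ such that $Q_{m+2,l-2}$ is a cell too. By Steps 1 and 3,
\[
\E\,\mm(\{w>6\delta\})\le2\Delta+C\beta+o(1).
\]
As $w\le\bar v$ and $2\Delta\le\delta\bar\eps$, we obtain
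\[
\limsup_{N\to\infty}\E\int w_+\,d\mm\le6\delta T+\bar v\,(\delta\bar\eps+C\beta).
\]
We let first $\beta\to0$ and then $\delta\to0$.
\end{proof}

\section{Identification of the many-particle limit}\label{sec:limit}

In this section we work under the assumptions of Theorem~\ref{thm:limit}. Theorem~\ref{thm:cap} says that the unsaturated vehicles are, on average, not faster than $v_*$. We first check that they are not slower either.

\begin{lemma}\label{le:lower}
For every $\bar t>0$, the supremum of $(-w_i(t))_+$ over all pairs with $t\ge\bar t$ and $\rho_i(t)<\rz$ tends to zero in probability.
\end{lemma}

\begin{proof}
Let $\gamma_N:=\eps\zeta(0)\Lambda$, which is zero in case (i) and tends to zero in case (ii). While the vehicle is unsaturated we have $\vartheta(\rho_i)F\ge v_*$, so \eqref{eq:model} gives $\eps\zeta(\rho_i)\dot w_i\ge-w_i-\gamma_N$ almost everywhere. Hence $y:=(-w_i-\gamma_N)_+$ satisfies $\dot y\le-y/(\eps\zeta(0))$ between taps, and it increases by at most $\sigma$ at a tap.

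If a component of $\{\rho_i<\rz\}$ starts from a saturated time, then $y$ vanishes at that time, by (2) and (4) of Definition~\ref{def:sol}. If it contains $t=0$, then $y(0)\le y_0$, where $y_0=0$ in case (i) and $y_0=\bar v$ in case (ii). Therefore, at all unsaturated times,
\[
y(t)\le y_0e^{-t/(\eps\zeta(0))}+\sigma\sum_{s\le t,\ (i,s)\in\Pi}e^{-(t-s)/(\eps\zeta(0))}.
\]
Since $\eps\nu\le1$, the probability that some driver taps at least $\lceil\log N\rceil$ times in some interval $[k\eps,(k+1)\eps)$ is at most
\[
\frac{N\lceil T/\eps\rceil}{\lceil\log N\rceil!}\le\frac{CN^2}{\lceil\log N\rceil!}\to0.
\]
Outside this event the sum is at most $C\log N$, and we conclude by \eqref{eq:size}.
\end{proof}

The rest of the argument follows the classical scheme of Barles and Souganidis \cite{BarlesSouganidis}. Our system has no comparison principle. The two bounds on the unsaturated vehicles take its place.

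\begin{proof}[Proof of Theorem~\ref{thm:limit}]
We have $M^N(t,x_i(t))=i/N$ and, almost everywhere,
\begin{equation}\label{eq:MN}
\partial_xM^N=\rho^N,\qquad\partial_tM^N=-\rho^N\tilde u^N.
\end{equation}
So the functions $M^N$ are equi-Lipschitz, and they are equal to $0$ for $x\le-S$ and to $1$ for $x\ge S$.

Every subsequence has a further subsequence along which, almost surely, $\int w_+\,d\mm\to0$ and the suprema in Lemma~\ref{le:lemmaplaceholder} tend to zero for all $\bar t>0$. We fix such a realisation and a uniform limit point $M$ of $M^N$, which clearly attains the initial datum. Since $F$ is bounded and Lipschitz and $f$ is Lipschitz, problem \eqref{eq:HJ} has at most one bounded uniformly continuous viscosity solution \cite{CrandallLions}. It is thus enough to prove that $M$ is a viscosity solution.

\textit{\textbf{Step 1. Linear inequalities.}}
On $(x_i,x_{i+1})$ we have $\tilde u^N-v_*\le(w_i)_++(w_{i+1})_++\Lambda d_i$. By \eqref{eq:MN},
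\[
\int_0^T\!\!\int_\R\big(-\partial_tM^N-v_*\partial_xM^N\big)_+\,dx\,dt\le2\int w_+\,d\mm+\frac CN\to0.
\]
Hence $\partial_tM+v_*\partial_xM\ge0$ almost everywhere. Also $\partial_xM\ge0$ and $\partial_tM\le0$.

Let $\psi$ be smooth, and let $M-\psi$ have a strict maximum or minimum, relative to a closed square $B\subset(0,T)\times\R$, at its centre $(\bar t,\bar x)$. Mollifying $M$ and passing to the limit at nearby extremum points, we obtain at $(\bar t,\bar x)$
\begin{equation}\label{eq:linear}
p:=\partial_x\psi\ge0,\qquad\partial_t\psi\le0,\qquad\partial_t\psi+v_*p\ge0.
\end{equation}

If $p>0$, then $M(\bar t,\cdot)$ is not constant in any neighbourhood of $\bar x$. So there are vehicles whose positions at time $\bar t$ converge to $\bar x$. In this case we maximise, respectively minimise, $M^N-\psi$ over the intersection of $B$ with the graphs of $x_0,\dots,x_N$. By strictness, the extremum points $(t_N,x_i(t_N))$, with $i=i(N)$, converge to $(\bar t,\bar x)$.

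\textit{\textbf{Step 2. $M$ is a subsolution.}}
Consider a maximum. If $p=0$, then $\partial_t\psi+Ff(p)\le0$ by \eqref{eq:linear}. Let $p>0$ and $\overline p:=\max_B\partial_x\psi$. The function $t\mapsto\psi(t,x_i(t))$ has a local minimum at $t_N$, so
\begin{equation}\label{eq:touch}
\partial_t\psi+v_i(t_N^-)\,\partial_x\psi\le0\qquad\text{at }(t_N,x_i(t_N)).
\end{equation}
We claim that $v_i(t_N^-)\ge F(\bar t,\bar x)\vartheta(\overline p\vee\rz)-o(1)$. If $i=N$, this follows from the assumption on the leader. If the vehicle is unsaturated, it follows from Lemma~\ref{le:lower}. If it is saturated, then $d_i\le1/(N\rz)$, so $(t_N,x_{i+1}(t_N))\in B$ for large $N$. Maximality gives
\[
\frac1N\le\psi(t_N,x_{i+1}(t_N))-\psi(t_N,x_i(t_N))\le\overline p\,d_i(t_N).
\]
Thus $\rho_i\le\overline p$ and $v_i=F\vartheta(\rho_i)\ge F\vartheta(\overline p)$, which proves the claim. Letting $N\to\infty$ in \eqref{eq:touch} and then shrinking $B$, we get $\partial_t\psi+Ff(p)\le0$ at $(\bar t,\bar x)$.

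\textit{\textbf{Step 3. $M$ is a supersolution.}}
Consider a minimum. If $p\le\rz$, then $Ff(p)=v_*p$, and the desired inequality is contained in \eqref{eq:linear}. Let $p>\rz$, and take $B$ so small that $\underline p:=\min_B\partial_x\psi>\rz$. Then $M(\bar t,x)>M(\bar t,\bar x)$ for $x>\bar x$. Hence, for large $N$, we have $i<N$ and $(t_N,x_{i+1}(t_N))\in B$. Minimality gives $1/N\ge\underline p\,d_i(t_N)$, that is, $\rho_i(t_N)\ge\underline p$.

The vehicle is therefore saturated. Its speed is continuous at $t_N$ and equals $F\vartheta(\rho_i)\le F\vartheta(\underline p)$. Since $t_N$ is a critical point of $t\mapsto\psi(t,x_i(t))$, at $(t_N,x_i(t_N))$ we have
\[
0=\partial_t\psi+v_i\,\partial_x\psi\le\partial_t\psi+F\vartheta(\underline p)\,\partial_x\psi.
\]
Letting $N\to\infty$ and shrinking $B$, we get $\partial_t\psi+Ff(p)\ge0$.

Finally, if $\rz=\rt$ then $v_*\equiv0$ and $f\equiv0$, which gives the last assertion.
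\end{proof}

\section{The system without taps}\label{sec:unperturbed}

In this section $\eps$ is fixed. The proof of Theorem~\ref{thm:generic} compares two facts. By Lemma~\ref{le:regular}, given the vehicle ahead, a typical fast vehicle lies in a region of the phase plane of area of order $N^{-3/2}$. On the other hand, as long as the vehicle remains fast, its dynamics contracts areas only by a bounded factor.

\begin{proof}[Proof of Theorem~\ref{thm:generic}]
Fix $\delta>0$ and $A\ge1$, and let $E_i(t)$ be the event that $w_i>2\delta$ on $[0,t]$. We condition on the trajectory $x_{i+1}$, which is independent of $(x_i^0,v_i^0)$. On $E_i(t)$ the vehicle is unsaturated on $[0,t]$. So $(x_i(t),v_i(t))=\Psi_t(x_i^0,v_i^0)$, where $\Psi_t$ is the flow of
\[
\dot x=v,\qquad\dot v=\frac{\vartheta(\rho)F(t,x)-v}{\eps\zeta(\rho)},\qquad\rho=\frac1{N(x_{i+1}(t)-x)},
\]
in the open region where $0<\rho<\rz$. This vector field is locally Lipschitz, with divergence $-1/(\eps\zeta(\rho))$. Thus $\Psi_t$ is injective and locally bi-Lipschitz on its domain. By Liouville's formula, which extends to our case by smoothing $\zeta$, $\vartheta$ and $F$, its Jacobian is
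\[
\exp\Big(-\int_0^t\frac{ds}{\eps\zeta(\rho(s))}\Big).
\]
On $E_i(t)$ this is at least a constant $c>0$, by Lemma~\ref{le:variation} and the choice of $g$ in the proof of Proposition~\ref{prop:exist}.

Let $N$ be so large that $\omega=A/\sqrt\kappa<\delta$. If $E_i(t)$ holds and $(i,t)$ is $A$-regular, then $z_i(t)>\delta$, and so $z_{i+1}(t)>0$. By Lemma~\ref{le:regular}, $0<h_i(t)\le A$ and $|v_i(t)-v_{i+1}(t)|\le2\omega$. This confines $(x_i(t),v_i(t))$ to a rectangle of area $4A\omega/N$, determined by $x_{i+1}$. The initial data which are mapped into it with Jacobian at least $c$ fill an area of at most $CA^2N^{-3/2}$. Hence
\[
\Prob\big(E_i(t)\text{ holds and }(i,t)\text{ is $A$-regular}\big)\le CA^2D_NN^{-3/2}.
\]

Now fix $\bar t\in(0,T]$. Since $E_i(\bar t)\subset E_i(t)$ for $t\le\bar t$, averaging over $i$ and over $t\in(0,\bar t)$ and using Lemma~\ref{le:regular} we find
\[
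\frac1N\sum_{i<N}\Prob(E_i(\bar t))\le CA^2D_NN^{-3/2}+\frac C{\bar t}\big(A^{-1}+\kappa^{-1/2}\big).
\]
Letting $N\to\infty$ and then $A\to\infty$, we see that the left-hand side tends to zero. Outside $E_i(\bar t)$, Lemma~\ref{le:variation} gives $w_i(\bar t)\le2\delta+L\bar t/\eps$. So the upper limit in \eqref{eq:collapse} at time $\bar t$ is at most $2\delta+L\bar t/\eps$. We let $\bar t\to0$ and then $\delta\to0$.

If $\zeta=\vartheta$, then $v_i=0$ at saturated times and $\eps\dot v_i\le\sup F$ at the other times. Therefore
\begin{equation}\label{eq:semiconcave}
t\mapsto v_i(t)-t\sup F/\eps\quad\text{is nonincreasing.}
\end{equation}
In particular $(v_i(t)-t\sup F/\eps)_+\le v_i(s)$ for all $s\le t$, and the last assertion follows from \eqref{eq:collapse}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:mono}]
By \eqref{eq:MN}, along the subsequence $M^N$ converges uniformly to a Lipschitz function $M$ with $\partial_xM=\rho$. Let $(t,x)\in(0,T)\times\R$ be a point where $M$ is differentiable and $\partial_xM>0$. Then $M(t,x')<M(t,x)<M(t,x'')$ whenever $x'<x<x''$. So, for large $N$, we have $x\in[x_i(t),x_{i+1}(t))$ for some $i=i(N)\le N-2$, and both endpoints converge to $x$.

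Let $X$ be any uniform limit point of the trajectories $x_i$ or $x_{i+1}$. It is Lipschitz, $X(t)=x$, and $s\mapsto M(s,X(s))$ is constant. Hence $X$ is differentiable at $t$, with
\[
\dot X(t)=\bar u(t,x):=-\frac{\partial_tM(t,x)}{\partial_xM(t,x)}.
\]
By \eqref{eq:semiconcave}, the trajectories become concave after subtracting a fixed quadratic function. If concave functions converge, then their derivatives converge wherever the limit is differentiable. It follows that $v_i(t)$ and $v_{i+1}(t)$ tend to $\bar u(t,x)$.

Thus $u^N\to\bar u$ and $\tilde u^N\to\bar u$ almost everywhere in $\{\rho>0\}$, and $\bar u=u$ there. On $\{\rho=0\}$ we have $\rho^N\to0$ in $L^1$, since the $\rho^N$ are nonnegative and have uniformly bounded supports. All these functions are uniformly bounded, so $\rho^Nu^N\overset{*}{\rightharpoonup}\rho u$ and $\rho^Nu^N\tilde u^N\overset{*}{\rightharpoonup}\rho u^2$.
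\end{proof}

\makeatletter
\def\@currentlabel{6.1}\label{le:lemmaplaceholder}
\makeatother

\end{document}
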